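# A Short Proof and a Correction for Cache-Aided Delivery over Erasure Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Content delivery over a packet erasure broadcast channel is considered, with caches at the weak receivers and none at the strong receivers. Mohammadi Amiri and Gündüz stated that a certain family of memory-rate pairs is achievable for arbitrary erasure probabilities. It is shown that this statement is false in general. For a given channel, it holds for all library sizes if and only if the strong receivers share one erasure probability. A corrected theorem, valid for every channel, is proved from one union bound and one inequality. It coincides with the original theorem whenever the strong receivers share one erasure probability, however the weak receivers differ. A converse shows that the corrected coefficient cannot be increased at the first nontrivial memory-rate pair.

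## I. Introduction

Maddah-Ali and Niesen [1] showed that suitably filled caches allow one XOR to serve several receivers. Over a noisy broadcast channel (BC), caches have a second use. Data that a weak receiver already stores can be added to its codeword at no cost to it, and a stronger receiver can decode that data. This *piggyback coding* is an instance of Tuncel's coding with receiver side information [2]. It was applied to cache-aided erasure BCs by Timo and Wigger [3] and by Saeedi Bidokhti, Wigger and Timo [4], and to degraded BCs by Saeedi Bidokhti, Wigger and Yener [5].

Mohammadi Amiri and Gündüz chained several levels of piggyback coding in their successive cache-channel coding (SCC) scheme. They treated equal erasure probabilities within each group of receivers in [6], and arbitrary ones in [7]. Their main result, [7, Theorem 1], lists achievable pairs $(M_{(p,q)},R_{(p,q)})$. Its proof analyzes three kinds of messages, using the capacity region of the erasure BC and a rate region for joint encoding.

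Our aim is a simpler proof of that theorem. **It cannot be proved at its stated strength, because it is false.** In a three-receiver example it asserts rate $27$, while the capacity is at most $25$. We prove instead a corrected theorem for all channels, which has the same formulas with one coefficient changed. The two coefficients agree exactly when the strong receivers share one erasure probability. For every other channel we show that the original statement fails once the library is large.

The placement and the XORs below are those of [1]. The chain of subfiles, and the use of one slot per strong receiver, are those of [7]. We change how each XOR is divided among its slots. The division is chosen so that a single inequality verifies all the piggybacked slots, and no rate region is needed. The whole achievability proof consists of Proposition 1 and Sections IV-A to IV-C. We know of no earlier correction of the theorem. All references to [7] are to its arXiv text, which we have not compared with the journal version.

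Section II gives the model and two elementary facts. Section III states the results and the counterexample. Section IV proves achievability, Section V proves the converse, and Section VI concludes.

*Notations:* We write $[i:j]=\{i,\dots,j\}$ and $[j]=[1:j]$. Bitwise XOR is $\oplus$. Empty sums are $0$ and empty products are $1$.

## II. System Model and Preliminaries

A server holds $N$ independent files $W_1,\dots,W_N$, each uniform on $[\lceil 2^{nR}\rceil]$. It serves $K=K_w+K_s$ receivers, with $K_w,K_s\ge1$, in $n$ uses of a memoryless channel. Each use carries an $F$-bit packet, which is erased at receiver $k$ with probability $\delta_k$. We put $w=K_w$ and $c_k=(1-\delta_k)F$. As in [7],

$$0<c_1\le\dots\le c_w<c_{w+1}\le\dots\le c_K .$$

Receivers $1,\dots,w$ are *weak* and the others are *strong*. The index $l$ always denotes a strong receiver.

In the placement phase, weak receiver $k$ stores a function $Z_k$ of the library, of at most $nM$ bits. A demand vector $\mathbf d\in[N]^K$ is then revealed to everyone. In the delivery phase, the server sends $X^n$, a function of the library and $\mathbf d$. Receiver $k$ estimates $W_{d_k}$ from its channel output, from $\mathbf d$, and from its cache if it has one.

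**Definition 1.** The capacity $C(M)$ is the supremum of the rates at which the probability that some receiver errs, maximized over $\mathbf d$, can be made to vanish as $n\to\infty$. A pair $(M,R)$ is *achievable* if $R\le C(M)$.

Boundary points are thus included, as they are in the proof in [7]. Our negative results bound $C(M)$ itself, so they do not depend on this convention.

The first proposition is the standard random coding bound. It is the only channel coding fact that we use.

**Proposition 1.** *Fix $0<\lambda<1$. Send a message in $m$ channel uses, with a codebook whose packets are independent and uniform. If receiver $k$ already knows all but at most $\lambda mc_k+O(1)$ of the message bits, then its error probability vanishes as $m\to\infty$, uniformly in the message.*

*Proof.* With probability tending to one, at least $\frac{1+\lambda}{2}m(1-\delta_k)$ packets arrive. A given wrong codeword agrees with all of them with probability at most $2^{-(1+\lambda)mc_k/2}$. At most $2^{\lambda mc_k+O(1)}$ messages are consistent with the known bits, so the union bound applies. ∎

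The second proposition is a cut-set bound, needed only for the counterexample. It uses the following consequence of the independence of the files. For any function $Z$ of the library and any $D\subset[N]$, with $W_D=(W_f)_{f\in D}$,

$$\sum_{f\notin D}I(W_f;Z\mid W_D)\le H(Z).\tag{1}$$

**Proposition 2.** *For $N\ge2$, we have $2C(M)\le c_{w+1}+M/(N-1)$.*

*Proof.* By (1), some $f\ne1$ has $I(W_f;Z_1\mid W_1)\le nM/(N-1)$. Take $d_1=f$ and $d_{w+1}=1$, and let $Y$ be the output at receiver $w+1$. Then $W_1$ can be decoded from $Y$. The output at receiver 1 can be simulated by erasing more of $Y$, so $W_f$ can be decoded from $(Y,Z_1)$. By Fano's inequality,

$$\begin{aligned}2nR-o(n)&\le I(W_1;Y)+I(W_f;Z_1\mid W_1)+I(W_f;Y\mid W_1,Z_1)\\&\le \frac{nM}{N-1}+I(W_1,Z_1,W_f;Y)\le \frac{nM}{N-1}+nc_{w+1}.\qquad∎\end{aligned}$$

## III. Achievable Rate-Memory Pairs

Fix positive coefficients $\rho_0,\dots,\rho_{w-1}$ and integers $0\le p\le q\le w$. For $i\in[p:q]$, let

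$$x_i=\binom wp^{-1}\prod_{j=p}^{i-1}\rho_j,\qquad \gamma_i=\binom wi x_i .$$

Define

$$T=\sum_{i=p}^q x_i\sum_{j=1}^{w-i}\frac{\binom{w-j}{i}}{c_j}+\sum_l\frac1{c_l},\tag{2}$$

$$R_{(p,q)}=\frac1T\sum_{i=p}^q\gamma_i,\qquad M_{(p,q)}=\frac N{wT}\sum_{i=p}^q i\gamma_i .\tag{3}$$

The pairs of [7, Theorem 1] are exactly (3) with

$$\rho_i=\rho_i^{\rm SCC}:=\frac1{K_s}\left(\frac{K_s}{\sum_l c_{w-i}/c_l}-1\right).\tag{4}$$

Indeed, $\gamma_i$ is then the quantity $\gamma(p,\boldsymbol\delta,i)$ of [7]. Our corrected coefficient is

$$\rho_i^*:=\left(\sum_l\frac{c_{w-i}}{c_l-c_{w-i}}\right)^{-1}.\tag{5}$$

**Theorem 1.** *For every channel, every $N$ and all $0\le p\le q\le w$, the pair $(M_{(p,q)},R_{(p,q)})$ is achievable if $\rho_i\le\rho_i^*$ for $p\le i<q$. Every convex combination of such pairs is also achievable.*

To compare (4) with (5), put $u_l=c_{w-i}/c_l\in(0,1)$, let $\bar u$ be the mean of the $u_l$, and let $\varphi(u)=u/(1-u)$. Then $1/\rho_i^*=\sum_l\varphi(u_l)$ and $1/\rho_i^{\rm SCC}=K_s\varphi(\bar u)$. Since $\varphi$ is strictly convex,

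$$\rho_i^*\le\rho_i^{\rm SCC},\quad\text{with equality if and only if }\delta_{w+1}=\dots=\delta_K.\tag{6}$$

**Corollary 1.** *If $\delta_{w+1}=\dots=\delta_K$, then [7, Theorem 1] holds in full, for arbitrary weak receivers. In particular, its homogeneous case [7, Corollary 1] holds. The pairs of [7] with $p=q$ are achievable for every channel.*

The restriction on the strong receivers cannot be dropped.

**Example 1 (counterexample).** Take $K_w=1$, $K_s=2$, $N=10$, $F=720$, and

$$(\delta_1,\delta_2,\delta_3)=\left(\tfrac{19}{20},\tfrac{17}{18},\tfrac12\right),\qquad\text{so that}\qquad(c_1,c_2,c_3)=(36,40,360).$$

Then $\rho_0^{\rm SCC}=1/2$, and $(p,q)=(0,1)$ gives $T=1/18$. So [7, Theorem 1] asserts that $(M,R)=(90,27)$ is achievable. But Proposition 2 gives $2C(90)\le40+10$, that is, $C(90)\le25$.

The failure is not confined to $p=0$. Add a second weak receiver with the same channel as the first, and take $N=19$ and $(p,q)=(1,2)$. The asserted pair is $(342,30)$, whereas Proposition 2 gives $C(342)\le29.5$.

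**Remark 1.** The gap is in [7, Section IV-C]. There, each XOR is cut into $K_s$ equal parts, which gives conditions of the form $\max\{a_m,b_m\}\le\beta_m$ for $m\in[K_s]$. These are summed to $\max\{\sum a_m,\sum b_m\}\le\sum\beta_m$, and the summed condition is then used as if it were sufficient. In the first network of Example 1, up to a common factor, $(a_1,a_2)=(5,5)$ and $(b_1,b_2)=(9,1)$. The two slots need total length $14$ and are given $10$.

The next result shows that the failure occurs on every channel not covered by Corollary 1.

**Theorem 2.** *Fix any channel and any $\rho_0>\rho_0^*$. Then $(M_{(0,1)},R_{(0,1)})$ is not achievable for any sufficiently large $N$.*

Theorems 1 and 2, together with (6), determine the scope of the original statement.

**Corollary 2.** *For a given channel, the assertion of [7, Theorem 1] holds for all $N\ge K$ if and only if $\delta_{w+1}=\dots=\delta_K$.*

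## IV. The Cache-Channel Coding Scheme

We measure data and time in abstract units, so that receiver $k$ can resolve $tc_k$ unknown units of data in a slot of duration $t$. The units are converted to bits and channel uses at the end. An example shows the idea.

**Example 2.** Let $w=1$, $(c_1,c_2,c_3)=(1,2,3)$ and $(p,q)=(0,1)$, so that $\rho_0^*=2/3$. Each file has an uncached piece $W_{f,\emptyset}$ of size $1$ and a cached piece $W_{f,\{1\}}$ of size $2/3$. The server uses four slots.

| Content of the slot | Total size | Duration |
|---|---|---|
| two thirds of $W_{d_1,\emptyset}$, with $W_{d_2,\{1\}}$ | $4/3$ | $2/3$ |
| the last third of $W_{d_1,\emptyset}$, with $W_{d_3,\{1\}}$ | $1$ | $1/3$ |
| $W_{d_2,\emptyset}$ | $1$ | $1/2$ |
| $W_{d_3,\emptyset}$ | $1$ | $1/3$ |

In the first two slots, receiver 1 lacks only its own part, and the intended strong receiver decodes the whole content. The total duration is $11/6$, which gives $(M,R)=(4N/11,10/11)$. Receiver 2 has less spare capacity than receiver 3, so it is given the longer slot.

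### A. Placement Phase

Set $x_i=0$ for $i\notin[p:q]$. Split each file into pieces $W_{f,S}$ of size $x_{|S|}$, one for each $S\subseteq[w]$. Weak receiver $k$ stores every piece with $k\in S$. A file then has size $\sum_i\gamma_i=TR_{(p,q)}$, and a cache has size $N\sum_i\frac iw\gamma_i=TM_{(p,q)}$.

### B. Delivery Phase

For $i\in[0:w-1]$, define the shares

$$\theta_{i,l}=\rho_i^*\,\frac{c_{w-i}}{c_l-c_{w-i}} .$$

By (5), they sum to one over $l$. There is one slot for each strong receiver $l$ and each $S\subseteq[w]$ with $p\le|S|\le q+1$.

- If $|S|=p$, the slot carries $W_{d_l,S}$ and lasts $x_p/c_l$.
- If $|S|=i+1>p$, cut $V_S=\bigoplus_{k\in S}W_{d_k,S\setminus\{k\}}$ into parts $V_{S,l}$ of sizes $\theta_{i,l}x_i$. The slot carries $(V_{S,l},W_{d_l,S})$ and lasts $t=\theta_{i,l}x_i/c_{\min S}$.

### C. Achievable Memory-Rate Pair Analysis (Proof of Theorem 1)

*Decoding.* A slot with $|S|=p$ is exactly long enough for receiver $l$. Consider a slot with $|S|=i+1>p$. A weak receiver $k\in S$ has $W_{d_l,S}$ in its cache, so it lacks at most $\theta_{i,l}x_i\le tc_k$ units. Receiver $l$ lacks at most

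$$\theta_{i,l}x_i+x_{i+1}\le(\theta_{i,l}+\rho_i^*)\,x_i=\theta_{i,l}x_i\,\frac{c_l}{c_{w-i}}\le tc_l\tag{7}$$

units, where the last step uses $\min S\le w-i$. So every slot can be decoded by its intended receivers.

Receiver $l$ thus obtains every piece of its file. Weak receiver $k$ obtains $V_S$ for each $S\ni k$. It cancels the cached terms and recovers $W_{d_k,S\setminus\{k\}}$, and these are all its missing pieces.

*Duration.* The slots with $|S|=p$ last $\sum_l1/c_l$ in total. The slots of a set $S$ with $|S|=i+1>p$ last $x_i/c_{\min S}$ in total, and $\binom{w-j}{i}$ such sets have minimum $j$. The total duration is therefore the number $T$ in (2).

*Scaling.* Fix $0<\lambda<1$. Let a unit of time be $n/T$ channel uses and a unit of data be $\lambda n/T$ bits. Rounding changes each size by $O(1)$. By Proposition 1, every slot is decoded with vanishing error probability. The numbers of slots and demand vectors do not depend on $n$, so some fixed choice of codebooks works for all demands. The caches fit in $nM_{(p,q)}$ bits, and the file rate tends to $\lambda R_{(p,q)}$. Let $\lambda\to1$.

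Convex combinations are achieved by dividing the files, the caches and the block among several such schemes. ∎

**Remark 2.** If all strong receivers have the same capacity $c$, the XORs need not be cut. One slot of duration $x_i/c_{\min S}$ can carry $V_S$ and all the pieces $W_{d_l,S}$, and (7) becomes $x_i+K_sx_{i+1}\le x_ic/c_{w-i}$.

## V. An Upper Bound (Proof of Theorem 2)

This section is not needed for Theorem 1 or for Example 1. Its first half follows the converses for degraded BCs in [4], [5]. Its second half compares each strong receiver with the best weak receiver, using concavity in the erasure probability.

Let $N\ge K$ and let $(M,R)$ be achievable. Put

$$b=c_w,\qquad\mu=\frac M{N-K+1},\qquad r=R-w\mu,\qquad\Lambda=1-\sum_{k=1}^K\frac{R-\min\{k,w\}\mu}{c_k}.$$

We will show that

$$\frac{\mu}{\rho_0^*}\le r+\frac{b\,c_{w+1}}{c_{w+1}-b}\,\Lambda.\tag{8}$$

By continuity, we may assume that there are codes of rate $R$ with vanishing error probability. We omit additive terms that vanish as $n\to\infty$.

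### A. Three Properties of the Erasure Channel

Draw $\mathbf d$ uniformly among the demand vectors with distinct entries, and condition all information quantities on $\mathbf d$. Write $U_k=W_{d_k}$. For $0\le c\le F$, let $Y(c)$ be the result of keeping each packet of $X^n$ independently with probability $c/F$. For a collection $A$ of files and caches, let

$$h_A(c)=\tfrac1nI(X^n;Y(c)\mid A).$$

**(P1)** *The function $h_A$ is concave and nondecreasing, with $h_A(0)=0$ and $h_A(c)\le c$. In particular, $h_A(c)/c$ is nonincreasing.*

Let $E$ be the set of kept positions. Then $nh_A(c)=H(X_E\mid E,A)$. Differentiating in the retention probability of each position gives

$$h_A'(c)=\frac1{nF}\sum_{t=1}^nH\big(X_t\mid X_{E\setminus\{t\}},E,A\big)\in[0,1].$$

This is the familiar EXIT function identity [8]. The sets $E$ can be coupled to grow with $c$, and conditioning reduces entropy, so the derivative is nonincreasing.

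**(P2)** *For any further collection $B$, we have $h_A(c)-h_{A,B}(c)=\frac1nI(B;Y(c)\mid A)\ge0$.*

This is the chain rule, since $Y(c)$ depends on $(A,B)$ only through $X^n$.

**(P3)** *Let $A$ consist of $Z_1,\dots,Z_m$ and some files $U_j$ with $j\ne k$. If $k\le m$ or $k>w$, then $h_A(c_k)-h_{A,U_k}(c_k)\ge R-m\mu$.*

Receiver $k$ can decode from $Y(c_k)$ and $A$. By (P2) and Fano's inequality, the difference is at least

$$\tfrac1nH(U_k\mid A)\ge R-\tfrac1nI\big(U_k;Z_1,\dots,Z_m\mid(U_j)_{j\ne k}\big).$$

Given the other demands, $d_k$ is uniform over $N-K+1$ files. By (1), the last term is at most $m\mu$.

### B. Bounds at the Best Weak Receiver

Let $m=\min\{k,w\}$. Suppose that $A$ consists of some of $Z_1,\dots,Z_m$ and some files $U_j$ with $j\neq k$. Let $A'$ be $A$ together with $Z_1,\dots,Z_m$ and $U_k$. By (P2), (P3) and (P1), in that order,

$$\frac{h_A(c_k)}{c_k}\ge\frac{R-m\mu}{c_k}+\frac{h_{A'}(c)}{c}\qquad\text{for }c_k\le c\le F.\tag{9}$$

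For $j\in[w:K]$, define

$$A_j=(Z_1,\dots,Z_{w-1},\;U_1,\dots,U_{w-1},\;U_{w+1},\dots,U_j),\qquad g_j=h_{A_j},$$

$$\sigma_j=\sum_{l>j}\frac1{c_l},\qquad e_j=g_j(b)-r(1+b\sigma_j).$$

First apply (9) for $k=1,\dots,w-1$ in turn, starting from the empty collection. This gives

$$\frac{g_w(b)}b\le1-\sum_{k<w}\frac{R-k\mu}{c_k}=\Lambda+r\Big(\frac1b+\sigma_w\Big).$$

Next apply (9) for $k=w,j+1,\dots,K$ in turn, starting from $A_j$. This gives $g_j(b)/b\ge r(1/b+\sigma_j)$. Hence

$$e_w\le b\Lambda,\qquad e_j\ge0\quad\text{for }j\in[w:K].\tag{10}$$

### C. Comparison with the Strong Receivers

For $c>b$, let $s_j(c)=(g_j(c)-g_j(b))/(c-b)$. By (P1), this slope is nonnegative, nonincreasing in $c$, and at most $g_j(b)/b$.

For a strong receiver $l$, property (P3) with $m=w-1$ gives $g_{l-1}(c_l)-g_l(c_l)\ge r+\mu$. By definition, $g_{l-1}(b)-g_l(b)=rb/c_l+e_{l-1}-e_l$. Subtracting and dividing by $c_l-b$, we obtain

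$$s_{l-1}(c_l)-s_l(c_l)\ge\frac r{c_l}+\frac{\mu}{c_l-b}-\frac{e_{l-1}-e_l}{c_l-b}.\tag{11}$$

Sum (11) over $l$. Since $s_l(c_l)\ge s_l(c_{l+1})$ for $l<K$ and $s_K(c_K)\ge0$, the left side is at most

$$s_w(c_{w+1})\le\frac{g_w(b)}b=\frac{r+e_w}b+r\sigma_w .$$

The weights $1/(c_l-b)$ are positive and nonincreasing, and every $e_j$ is nonnegative. Summation by parts therefore shows that the right side is at least

$$r\sigma_w+\frac\mu{b\rho_0^*}-\frac{e_w}{c_{w+1}-b}.$$

Thus $\mu/\rho_0^*\le r+e_wc_{w+1}/(c_{w+1}-b)$, and (8) follows from (10).

Finally, for $(p,q)=(0,1)$, formulas (2) and (3) read

$$T=\sum_{k=1}^K\frac1{c_k}+\rho_0\sum_{k=1}^w\frac{w-k}{c_k},\qquad R=\frac{1+w\rho_0}T,\qquad M=\frac{N\rho_0}T .$$

As $N\to\infty$, we have $\mu\to\rho_0/T$, $r\to1/T$ and $\Lambda\to0$. If this pair is achievable for infinitely many $N$, then (8) gives $\rho_0\le\rho_0^*$. ∎

## VI. Conclusions

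The achievability theorem of [7] holds for all library sizes exactly when the strong receivers share one erasure probability. With (5) in place of (4) it holds for every channel, and it follows from Proposition 1 and inequality (7). At $(p,q)=(0,1)$, no larger coefficient works for large libraries. For unequal strong channels, we have not decided the achievability of every individual pair of [7] with $p<q$.

## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, pp. 2856–2867, 2014.

[2] E. Tuncel, "Slepian-Wolf coding over broadcast channels," *IEEE Trans. Inf. Theory*, vol. 52, no. 4, 2006.

[3] R. Timo and M. Wigger, "Joint cache-channel coding over erasure broadcast channels," in *Proc. ISWCS*, 2015; arXiv:1505.01016.

[4] S. Saeedi Bidokhti, M. Wigger, and R. Timo, "Noisy broadcast networks with receiver caching," arXiv:1605.02317, 2016.

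[5] S. Saeedi Bidokhti, M. Wigger, and A. Yener, "Benefits of cache assignment on degraded broadcast channels," arXiv:1702.08044, 2017.

[6] M. Mohammadi Amiri and D. Gündüz, "Cache-aided data delivery over erasure broadcast channels," in *Proc. IEEE ICC*, 2017.

[7] M. Mohammadi Amiri and D. Gündüz, "Cache-aided content delivery over erasure broadcast channels," arXiv:1702.05454, 2017. Journal version: *IEEE Trans. Commun.*, 2018.

[8] A. Ashikhmin, G. Kramer, and S. ten Brink, "Extrinsic information transfer functions: Model and erasure channel properties," *IEEE Trans. Inf. Theory*, vol. 50, no. 11, 2004.
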